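\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\sltwo}{\mathrm{sl}_2}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
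\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\title{A short proof of the definability of mixed period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bakker--Brunebarbe--Klingler--Tsimerman that admissible mixed period maps are definable in $\Ranexp$. The Weil operator and the $\sltwo$-splitting of a mixed Hodge structure are both read off from one trivial vector bundle on the projective line, and after a change of gauge these bundles converge at the boundary. This replaces the mixed $\SL_2$-orbit theorem and the boundedness theorem of Brosnan--Pearlstein, and proves the pure case at the same time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Our aim is to simplify the proof that period maps are o-minimally tame. This was shown for pure variations of Hodge structures by Bakker--Klingler--Tsimerman \cite{bkt}, and for admissible mixed variations by Bakker--Brunebarbe--Klingler--Tsimerman \cite{bbkt}. Near the boundary, the lifted period map is definable on a vertical strip by the nilpotent orbit theorem. The difficulty is to show that the image of the strip lies in finitely many fundamental sets. This means that
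\begin{enumerate}
\item[(A)] the graded Hodge structures stay in finitely many Siegel sets, and
\item[(B)] the $\sltwo$-splitting of the weight filtration stays bounded.
\end{enumerate}
In \cite{bbkt} both statements are quoted. Statement (A) is the main technical result of \cite{bkt}; it is deduced from the Hodge norm estimates in several variables \cite{cks,kas85} and from Schmid's $\SL_2$-orbit theorem along curves. Statement (B) is due to Brosnan--Pearlstein \cite[Cor.~2.34]{bp}. It follows from a limit theorem whose proof occupies most of their paper and builds on the mixed $\SL_2$-orbit theorem in several variables of Kato--Nakayama--Usui \cite{knu}.

We prove (A) and (B) together, by linear algebra. Given a real mixed Hodge structure $(V,W,F)$, modify the constant bundle with fiber $V_\C$ on $\bP^1$ at the points $i,-i,\infty$ according to $F,\bar F,W$. The resulting bundle is trivial, so comparing its fibers at $\infty$ and $0$ gives an isomorphism
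\[\tau_F:\Gr^WV\longrightarrow V.\]
This turns out to be the Weil operator followed by the $\sltwo$-splitting. When $F$ degenerates in an admissible variation, a unipotent change of gauge makes the three modifications converge to those of the limit mixed Hodge structure. The limit bundle is again trivial, so the trivializations converge as well. This controls $\tau_F$.

\subsection{Results}

We prove the main theorem of \cite{bbkt} in its full generality. The definable structure on the target is recalled in \S\ref{sec:structure}.

\begin{thm}\label{thm:main}
Give the graded-polarized integral mixed period space $\Gamma\backslash\cM$ the $\Ralg$-definable structure built from the $\sltwo$-splitting. Then every admissible period map $\phi:S\to\Gamma\backslash\cM$ from a reduced complex algebraic space is definable in $\Ranexp$.
\end{thm}

Both (A) and (B) are quick consequences of the following estimate.

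\begin{thm}[see Theorem \ref{thm:estimate}]
Near a normal crossing boundary point of an admissible variation with unipotent monodromy, on the part of a vertical strip where $y_1\geq\dots\geq y_n$, we have $\tau_F=b\cdot d(y)$. Here $b$ stays in a compact set of isomorphisms, and $d(y)$ is diagonal in a fixed rational graded basis of $\Gr^WV$, with entries Laurent monomials in the imaginary parts $y_j$.
\end{thm}

Three things are quoted. The first is the basic local theory of admissible variations: the nilpotent orbit theorem, the relative monodromy filtrations and the limit mixed Hodge structures (Theorem \ref{thm:local}). This is also the starting point of \cite{knu,bp}. The second is Deligne's algebraic description of real mixed Hodge structures and of the $\sltwo$-splitting; the latter serves as the definition in \cite{bbkt}. The third is a fact from reduction theory, recalled in \S\ref{sec:structure}. Beyond these inputs we use no $\SL_2$-orbit theorem and no norm estimate, and we do not assume the pure case.

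Several of our tools are due to others. The bundle above is the restriction to a line of Penacchio's Rees bundle on $\bP^2$ \cite{pen}, which extends a construction of Simpson \cite{simpson}. Its triviality on lines is the basis of Kapranov's paper \cite{kap}, and related families of splittings occur in work of Goncharov \cite{gon} and Pridham \cite{pridham}. Openness of triviality on $\bP^1$ is a familiar tool in the twistor theory of nilpotent orbits, see for instance \cite{hs}. The splitting in Lemma \ref{lem:deligne} is Deligne's. Grouping the variables along a sequence by rate of growth is as in \cite{cdk,bp}. Reaching Siegel sets through reduced Hodge forms is the idea of \cite{bkt}, and the reductions in \S\ref{sec:proof} are those of \cite{bkt,bbkt}. What we believe to be new is the formula for the $\sltwo$-splitting (Proposition \ref{prop:sl2}) and the convergence argument (Proposition \ref{prop:infinity} and Theorem \ref{thm:estimate}).

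\subsection{Outline}

In \S\ref{sec:lattices} we prove some lemmas on lattices over Laurent series. In \S\ref{sec:mhs} we construct $\tau_F$ and relate it to the definable structure. In \S\ref{sec:variations} we prove the estimate, and in \S\ref{sec:proof} we deduce Theorem \ref{thm:main}.

\section{Rees lattices}\label{sec:lattices}

In this section $V$ is a finite-dimensional complex vector space. All filtrations are finite.

\subsection{Filtrations and lattices}

A \emph{splitting} of an increasing filtration $W$ is a semisimple endomorphism $Y$ with integer eigenvalues such that $W_k$ is the sum of the eigenspaces with eigenvalue at most $k$. Put
\[\Lambda=V[[x^{-1}]],\qquad \cG=\GL(\Lambda),\qquad \cG_1=\{g\in\cG\mid g(\infty)=1\}.\]
Thus $\cG_1$ is a normal subgroup of $\cG$. The \emph{Rees lattice} of $W$ at $\infty$ is
\[L(W)=\sum_k x^{-k}W_k[[x^{-1}]]=x^{-Y}\Lambda .\]
We identify $L(W)/x^{-1}L(W)$ with $\Gr^WV$ by sending $x^{-k}v$, for $v\in W_k$, to the class of $v$ in $\Gr^W_kV$. The Rees lattice of a decreasing filtration $F$ at a point $c\in\C$ is
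\[L_c(F)=\sum_p(x-c)^{-p}F^p[[x-c]].\]
Griffiths transversality enters through the following lemma, an analog of which is well known in $p$-adic Hodge theory.

\begin{lemma}\label{lem:transverse}
Let $\gamma(x)$ be a holomorphic $\GL(V)$-valued function near $c$ such that $F(x)=\gamma(x)F$ is Griffiths transverse. Then $L_c(F(c))=\gamma(x)L_c(F)$.
\end{lemma}

\begin{proof}
For $v\in F^p$, the $j$-th derivative of $\gamma(x)v$ at $c$ lies in $F(c)^{p-j}$. Taylor expansion gives $\gamma(x)L_c(F)\subset L_c(F(c))=\gamma(c)L_c(F)$. Equality holds because the determinant of $\gamma(c)^{-1}\gamma(x)$ is a unit.
\end{proof}

\subsection{Convergence}

We say that a sequence of Laurent series \emph{converges} if the orders of the poles are bounded and each coefficient converges. For a sequence in $\GL(V((x^{-1})))$ we also require this of the inverses. Products of convergent sequences converge.

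\begin{lemma}\label{lem:stable}
Let $D\in\End(V)$ be semisimple with integer eigenvalues. Suppose that $P_\nu\to P$, and that every $P_\nu$ lies both in $\cG P\cG$ and in $\cG x^D\cG_1$. Then there is a convergent sequence $g_\nu\to g$ in $\cG$ with $g_\nu x^D\in P_\nu\cG_1$ and $gx^D\in P\cG_1$.
\end{lemma}

\begin{proof}
We look for $X_\nu\in x^{-1}\End(V)[[x^{-1}]]$ such that $g_\nu=P_\nu(1+X_\nu)x^{-D}$ has no pole at $\infty$. Since the poles of the $P_\nu$ are bounded, this is a finite system of linear equations in a fixed finite number of coefficients of $X_\nu$; we set the others equal to zero. Each system is solvable because $P_\nu\in\cG x^D\cG_1$, and the systems converge.

The linear part sends $X$ to the polar part of $P_\nu Xx^{-D}$. Replacing $P_\nu$ by $hP_\nu h'$ with $h,h'\in\cG$ multiplies its kernel by $h'^{-1}$, and so does not change its rank. The rank is therefore the same for all $\nu$ and in the limit. Cramer's rule, applied to a maximal nonzero minor of the limit, gives a convergent sequence of solutions $X_\nu$. Finally $\det g_\nu$ has order zero, so $g_\nu\in\cG$, and the limit lies in $\cG$ as well.
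\end{proof}

\subsection{Relative monodromy filtrations}\label{sec:relative}
(cf. \cite{sz,schwarz}.)

Let $N$ be a nilpotent endomorphism preserving $W$. There is at most one filtration $M=M(N,W)$ such that $NM_l\subset M_{l-2}$ for all $l$ and $N^l:\Gr^M_{k+l}\Gr^W_kV\to\Gr^M_{k-l}\Gr^W_kV$ is bijective for all $k$ and all $l\geq0$. In this subsection we assume that $M$ exists and that we are given a \emph{compatible bigrading}. By this we mean a decomposition $V=\bigoplus I^{p,q}$ such that each $W_k$ is a bigraded subspace, $N$ has bidegree $(-1,-1)$, and the operator $Z$ acting by $p+q$ on $I^{p,q}$ splits $M$.

Let $Y$ be a splitting of $W$ of bidegree $(0,0)$. Write $N=\sum_{k\geq0}N_{-k}$ with $[Y,N_{-k}]=-kN_{-k}$, and put $H=Z-Y$. By the definition of $M$, the pair $(N_0,H)$ extends to an $\sltwo$-triple $(N_0,H,N^+)$ commuting with $Y$.

\begin{lemma}\label{lem:deligne}
We can choose $Y$ so that $e^{-xN}x^{-Y}\in e^{-xN_0}x^{-Y}\cG_1$.
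\end{lemma}

\begin{proof}
Following Deligne (see \cite{schwarz,bp}), we first arrange that
\begin{equation}\label{eq:primitive}
(\ad N_0)^{k-1}N_{-k}=0\qquad\text{for all }k\geq1.
\end{equation}
Start from any $Y$, and suppose that \eqref{eq:primitive} holds for indices less than $k$. On endomorphisms of $Y$-degree $-k$, the operator $(\ad N_0)^k$ maps $H$-weight $k$ bijectively to $H$-weight $-k$. As $N_{-k}$ has $H$-weight $k-2$, there is a unique $\gamma$ of $Y$-degree $-k$ and $H$-weight $k$ with
\[(\ad N_0)^{k-1}\bigl(N_{-k}+[N_0,\gamma]\bigr)=0,\]
and it has bidegree $(0,0)$. The components of $e^{-\gamma}Ne^{\gamma}$ in degrees $0,\dots,-k$ are $N_0,\dots,N_{-k+1}$ and $N_{-k}+[N_0,\gamma]$. So replacing $Y$ by $e^\gamma Ye^{-\gamma}$ gives \eqref{eq:primitive} up to the index $k$. The process stops since $W$ is finite.

Now $u(x)=e^{xN_0}e^{-xN}$ satisfies $u(0)=1$ and
\[u'=-\Bigl(\sum_{k\geq1}e^{x\ad N_0}N_{-k}\Bigr)u.\]
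By \eqref{eq:primitive} the $k$-th summand is a polynomial in $x$ of degree at most $k-2$. Decompose $u=1+\sum_{k\geq1}u_{-k}$ by $Y$-degree. By induction on $k$, the polynomial $u_{-k}$ has degree at most $k-1$. Hence $x^Yux^{-Y}=1+\sum x^{-k}u_{-k}$ lies in $\cG_1$, which is the claim.
\end{proof}

\begin{cor}\label{cor:onevar}
\leavevmode
\begin{enumerate}
\item $e^{-xN}L(W)=\kappa L(M)$ for some $\kappa\in\cG_1$.
\item If $Y',Z'$ are any commuting splittings of $W,M$, then $e^{-xN}x^{-Y'}\in\cG x^{Z'-2Y'}\cG_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Y$ as in the lemma. In $\SL_2$ we have
\[\begin{pmatrix}1&0\\-x&1\end{pmatrix}=
\begin{pmatrix}1&-x^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}x^{-1}&0\\0&x\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&-x^{-1}\\0&1\end{pmatrix}.\]
On $V$ this reads $e^{-xN_0}=e^{-N^+/x}x^{-H}\omega\,e^{-N^+/x}$, where $\omega$ is constant and $\omega H=-H\omega$. All factors commute with $Y$, so
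\[e^{-xN}x^{-Y}\in\cG_1\,x^{-Z}\omega\,\cG_1=\cG_1\,\omega\,x^{Z-2Y}\cG_1.\]
This gives (1), and also (2) for the pair $(Y,Z)$.

The joint eigenspaces of $(Y',Z')$ have the same dimensions as those of $(Y,Z)$. Thus $(Y',Z')=p(Y,Z)p^{-1}$ for some $p\in\GL(V)$, which necessarily preserves $W$ and $M$. Its component $p_0$ of $Y$-degree zero is invertible and preserves $M$. Therefore $x^Ypx^{-Y}\in p_0\cG_1$ and $x^{Z-2Y}p_0\in\cG x^{Z-2Y}$, and
\[e^{-xN}x^{-Y'}=e^{-xN}x^{-Y}(x^Ypx^{-Y})p^{-1}\in\cG x^{Z-2Y}p^{-1}\cG_1=\cG x^{Z'-2Y'}\cG_1.\qedhere\]
\end{proof}

\section{Mixed Hodge structures and the projective line}\label{sec:mhs}

\subsection{The Rees bundle}
(cf. \cite{pen,kap}.)

Let $(V,W,F)$ be a real mixed Hodge structure. On $\Gr^WV$ we have the operator $Y_{\Gr}$ acting by $k$ on $\Gr^W_kV$, and the Weil operator $C$ acting by $i^{p-q}$ in type $(p,q)$. Let $\cE(W,F)$ be the vector bundle on $\bP^1$ whose sections are the $V_\C$-valued rational functions of $x$ that are regular away from $i,-i,\infty$, and whose expansions at these points lie in
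\[L_i(F),\qquad L_{-i}(\bar F),\qquad L(W)\]
respectively. Its fiber at $0$ is $V_\C$ and its fiber at $\infty$ is $\Gr^WV_\C$.

\begin{lemma}\label{lem:trivial}
The bundle $\cE(W,F)$ is trivial.
\end{lemma}

\begin{proof}
If $V$ is pure, a global frame is given by the functions
\begin{equation}\label{eq:pure}
(x-i)^{-p}(x+i)^{-q}\,v,
\end{equation}
where $v$ runs through bases of the spaces $V^{p,q}$. Rees lattices are compatible with the filtrations induced on subspaces and quotients. So in general $\cE(W,F)$ is an iterated extension of the bundles of the $\Gr^W_kV$, and these extensions split because $H^1(\bP^1,\cO)=0$.
\end{proof}

For $v\in\Gr^WV_\C$, let $\Phi_F(x)v$ be the global section with value $v$ at $\infty$. We define
\[\tau_F=\Phi_F(0):\Gr^WV_\C\xrightarrow{\ \sim\ }V_\C.\]
By construction $\tau_F$ is functorial and compatible with tensor products. It is real, because $f(x)\mapsto\overline{f(\bar x)}$ preserves the space of global sections. By functoriality it respects the weight filtrations, and setting $x=0$ in \eqref{eq:pure} gives
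\begin{equation}\label{eq:weil}
\Gr^W\tau_F=C.
\end{equation}

\subsection{The $\sltwo$-splitting}
(cf. \cite{deligne}, \cite[\S2]{cks}, \cite[\S2]{bp}.)

Deligne attaches to $(V,W,F)$ a functorial bigrading $I^{p,q}$ of $V_\C$ splitting $W$ and $F$. If the structure is split over $\R$, the bigrading also splits $\bar F$. He further attaches a real operator $\delta=\sum_{p,q\geq1}\delta^{-p,-q}$ such that $(W,e^{-i\delta}F)$ is split over $\R$; we write $s_\delta:\Gr^WV\to V$ for the resulting isomorphism, which is functorial and compatible with tensor products. By \cite{deligne}, the tensor automorphisms of the functor $\Gr^W$ that are trivial on pure structures form a pro-unipotent group whose complex Lie algebra is topologically freely generated by the $\delta^{-p,-q}$.

As in \cite{bbkt}, we use Deligne's characterization \cite[Thm.~2.18]{bp} of the \emph{$\sltwo$-splitting}. It is the only functorial rule assigning to $(W,F)$ an $\R$-split structure $(W,\hat F)$, and hence a real splitting $\hat Y_F$ of $W$, with these two properties:
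\begin{enumerate}
\item[(i)] $\hat F=e^{-\xi}F$, with $\xi$ given by universal Lie polynomials in the $\delta^{-p,-q}$.
\item[(ii)] If $(W,e^{zN}F)$ is an admissible nilpotent orbit whose limit $(M,F)$ is split over $\R$, then $\hat Y_{e^{iN}F}$ has bidegree $(0,0)$ for the bigrading of $(M,F)$.
\end{enumerate}

\begin{prop}\label{prop:sl2}
For every real mixed Hodge structure, $\hat Y_F=\tau_FY_{\Gr}\tau_F^{-1}$.
\end{prop}

\begin{proof}
By \eqref{eq:weil}, $s_F=\tau_FC^{-1}$ induces the identity on $\Gr^WV$. The filtration $s_F(\Gr^WF)$ is thus split over $\R$, with associated splitting $\tau_FY_{\Gr}\tau_F^{-1}$. We check (i) and (ii) for this rule.

The composite $s_\delta^{-1}s_F$ is a tensor automorphism of $\Gr^W$ which is trivial on pure structures. Hence $s_F(\Gr^WF)=e^\zeta e^{-i\delta}F$, where $\zeta$ is given by universal Lie polynomials in the $\delta^{-p,-q}$. The Campbell--Hausdorff formula gives (i).

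In the situation of (ii), the bigrading of $(M,F)$ is compatible in the sense of \S\ref{sec:relative}. Take $Y$ as in Lemma \ref{lem:deligne} and put $T(x)=e^{xN}Ye^{-xN}$. By Lemma \ref{lem:transverse}, the lattices of $\cE(W,e^{iN}F)$ at $i$ and $-i$ are $e^{xN}L_i(F)$ and $e^{xN}L_{-i}(\bar F)$. They are preserved by $T$, since $Y$ preserves $F$ and $\bar F$. Writing $e^{-xN}x^{-Y}=e^{-xN_0}x^{-Y}\kappa$ with $\kappa\in\cG_1$, we get
\[x^YTx^{-Y}=\kappa^{-1}Y\kappa=Y+O(x^{-1}).\]
So $T$ is an endomorphism of $\cE(W,e^{iN}F)$, acting as $Y_{\Gr}$ on the fiber at $\infty$ and as $Y$ on the fiber at $0$. Therefore $\tau_{e^{iN}F}Y_{\Gr}\tau_{e^{iN}F}^{-1}=Y$, which has bidegree $(0,0)$.
\end{proof}

\subsection{The definable structure on mixed period spaces}\label{sec:structure}
(cf. \cite[\S3]{bbkt}.)

Fix a lattice $V_\Z$, a rational filtration $W$, nondegenerate rational $(-1)^k$-symmetric forms $q_k$ on the $\Gr^W_kV$, and Hodge numbers. Let $\cM$ be the semi-algebraic set of filtrations $F$ defining graded-polarized mixed Hodge structures of this type, and let $\Omega=\prod\Omega_k$ be the product of the period domains of the graded pieces. Let $\bfG\subset\GL(V_\Q)$ be the group preserving $W$ and the $q_k$, and let $\Gamma\subset\bfG(\Q)$ be arithmetic. Siegel sets in $\Omega$ are taken with respect to the maximal compact subgroup determined by a base point. By its definition in \cite{bbkt}, the definable structure on $\Gamma\backslash\cM$ is the one for which the quotient map is definable on
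\[\cM(\fS,\Sigma)=\{F\in\cM\mid \Gr^WF\in\fS,\ \hat Y_F\in\Sigma\}\]
whenever $\fS\subset\Omega$ is a semi-algebraic Siegel set and $\Sigma$ is a bounded semi-algebraic set of real splittings of $W$.

We need one fact from reduction theory \cite[Prop.~3.4]{bgst}. Let $\bfH\subset\bfL$ be reductive $\Q$-groups, and let $K\subset\bfL(\R)$ be a maximal compact subgroup whose Cartan involution preserves $\bfH$. Then the intersection of $\bfH(\R)$ with a Siegel set of $\bfL$ for $K$ is covered by finitely many Siegel sets of $\bfH$ for $K\cap\bfH(\R)$. (A rational translate of a Siegel set is contained in a Siegel set.) This applies to $\Aut(q_k)\subset\GL(\Gr^W_kV)$, with $K$ the orthogonal group of the Hodge form at the base point. So a subset of $\Omega_k$ is covered by finitely many Siegel sets as soon as the corresponding set of Hodge forms $h=q_k(C\,\cdot\,,\cdot\,)$ is.

\begin{lemma}\label{lem:siegel}
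Fix a rational basis $(e_\alpha)$ of $\Gr^W_kV$ and a compact set $Q\subset\GL(\Gr^W_kV_\R)$. The points of $\Omega_k$ at which $C=bd$, with $b\in Q$ and $d$ positive and diagonal, are covered by finitely many Siegel sets.
\end{lemma}

\begin{proof}
The basis has finitely many orderings, so we may assume that the entries of $d$ satisfy $d_1\leq d_2\leq\cdots$. We have $h_{\alpha\beta}=d_\alpha\,q_k(be_\alpha,e_\beta)$, whence
\[h_{\alpha\beta}=O(d_\alpha)\qquad\text{and}\qquad\det h\asymp\prod d_\alpha.\]
Write $h={}^tu\diag(t_\alpha)u$ with $u$ upper triangular and unipotent. Then $t_\alpha\leq h_{\alpha\alpha}=O(d_\alpha)$ and $\prod t_\alpha=\det h$, so $t_\alpha\asymp d_\alpha$. In particular the ratios $t_\alpha/t_{\alpha+1}$ are bounded. For $\alpha<\beta$ we have
\[t_\alpha u_{\alpha\beta}=h_{\alpha\beta}-\sum_{\gamma<\alpha}t_\gamma u_{\gamma\alpha}u_{\gamma\beta},\]
so $u$ is bounded, by induction on $\alpha$. These two bounds define a Siegel set of positive definite forms \cite[\S\S1--2]{borel}.
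\end{proof}

\section{Admissible variations near the boundary}\label{sec:variations}

\subsection{Admissibility}
(cf. \cite{sz,kas86}.)

Consider a graded-polarized integral variation of mixed Hodge structures on $(\Delta^*)^n\times\Delta^m$, admissible with respect to $\Delta^{n+m}$, with unipotent monodromies $e^{N_1},\dots,e^{N_n}$. Let $\tilde\phi:\bH^n\times\Delta^m\to\cM$ be its lifted period map. We write $z=a+iy\in\bH^n$ and $w\in\Delta^m$, and put $N(z)=\sum z_jN_j$ and $\mathbf e(z)=(e^{2\pi iz_j})_j$. The following standard facts are due to Schmid \cite{schmid} and Cattani--Kaplan \cite{ck} in the pure case, and to Steenbrink--Zucker \cite{sz} and Kashiwara \cite{kas86} in general. See the beginning of \cite[\S2]{bp} for a summary.

\begin{thm}\label{thm:local}
\leavevmode
\begin{enumerate}
\item For $(\mathbf e(z),w)$ near $0$ we have $\tilde\phi(z,w)=e^{N(z)}\psi(\mathbf e(z),w)F_\infty$, where $F_\infty$ is a fixed filtration and $\psi$ is a $\GL(V_\C)$-valued function, holomorphic near $0$, with $\psi(0)=1$.
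\item There are rational filtrations $W=W^0,W^1,\dots,W^n$ such that
\[W^r=M\Bigl(\sum_{s<j\leq r}y_jN_j,\;W^s\Bigr)\qquad\text{for all $s<r$ and all $y_j>0$.}\]
\item Each $W^r$ is the weight filtration of a mixed Hodge structure for which the $W_k$ are substructures and $N_1,\dots,N_r$ are morphisms of type $(-1,-1)$. For $r=n$ one can take $F_\infty$ as its Hodge filtration.
\end{enumerate}
\end{thm}

By uniqueness of relative monodromy filtrations, an automorphism which preserves $W$ and rescales $N_1+\dots+N_s$ preserves $W^s$. This applies to the $e^{tN_j}$, so every $N_j$ preserves every $W^s$. For $s\leq r$ it also applies to the torus acting through the Deligne bigrading of the structure in (3). That bigrading is therefore compatible with each of the relations in (2), and Corollary \ref{cor:onevar} applies to all of them.

The next lemma is well known (cf. \cite{cks,kas85,schwarz}); we include a short proof.

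\begin{lemma}
The filtrations $W^0,\dots,W^n$ admit commuting rational splittings $Y^0,\dots,Y^n$.
\end{lemma}

\begin{proof}
We show by induction on $r$ that the multifiltered space $(V_\Q;W^0,\dots,W^r)$ is a direct sum of lines. By the above, $W^r$ has a complex splitting $Y$ preserving $W^0,\dots,W^{r-1}$. Being a splitting means that $(Y-k)W^r_k\subset W^r_{k-1}$ for all $k$. All these conditions are affine-linear over $\Q$, so we may take $Y$ rational. Its eigenspaces are direct summands of $(V_\Q;W^0,\dots,W^{r-1})$. By induction and the Krull--Schmidt theorem, each of them is a direct sum of lines.
\end{proof}

We fix such splittings and use $Y^0$ to identify $\Gr^WV$ with $V$. For $0\leq r\leq n$ and $y\in\R_{>0}^r$, put
\[N(y)=\sum_{j=1}^ry_jN_j,\qquad d(y)=\prod_{j=1}^ry_j^{\,Y^j-Y^{j-1}},\qquad A_y(x)=e^{-xN(y)}\,x^{-Y^0}\,d(y)^{-1}.\]

\subsection{Convergence of the lattices at $\infty$}

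In what follows, sequences are indexed by $\nu$, and we omit the index from the coordinates.

\begin{prop}\label{prop:infinity}
Let $y$ run through a sequence in $\R_{>0}^r$ with $y_1\geq\dots\geq y_r\to\infty$. After passing to a subsequence, there are $B_\nu\in A_y\cG_1$ converging to some $B$ with $B\Lambda=L(W^r)$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$ take $B_\nu=x^{-Y^0}$. For $r>0$ put $c=y_r$ and $u=y/c$. After passing to a subsequence, there is an $s<r$ such that $u_j\to\infty$ for $j\leq s$, while $u_j$ has a limit in $[1,\infty)$ for $j>s$. With $u'=(u_1,\dots,u_s)$ we have
\[A_u=e^{-xN'}A_{u'}\,d'^{-1},\qquad\text{where}\quad N'=\sum_{s<j\leq r}u_jN_j,\quad d'=d(u)\,d(u')^{-1}.\]
Here $N'$ converges, and $d'$ converges to an invertible operator. The inductive hypothesis for $u'$ thus gives, along a subsequence, elements $P_\nu\in A_u\cG_1$ converging to some $P$, with
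\[P_\nu\Lambda=e^{-xN(u)}L(W),\qquad P\Lambda=e^{-x\lim N'}L(W^s).\]
By Theorem \ref{thm:local}(2) and Corollary \ref{cor:onevar}(1), all these lattices are $\cG_1$-translates of $L(W^r)$. In particular $P_\nu\in\cG P\cG$. Put $D=Y^r-2Y^0$. Since $d(u)$ commutes with $D$, Corollary \ref{cor:onevar}(2) gives $P_\nu\in\cG x^D\cG_1$. By Lemma \ref{lem:stable} there are $g_\nu\to g$ in $\cG$ with
\[g_\nu x^D\in A_u\cG_1,\qquad gx^D\Lambda=P\Lambda.\]

Now substitute $cx$ for $x$. This preserves $\cG_1$, and $A_u(cx)=A_y(x)\,c^D$ because $d(y)=d(u)\,c^{Y^r-Y^0}$. Hence
\[B_\nu:=g_\nu(cx)\,x^D\in A_y\cG_1.\]
As $c\to\infty$, these elements converge to $B=g(\infty)x^D$. Finally, write $P\Lambda=\kappa L(W^r)$ with $\kappa\in\cG_1$. Then $\kappa^{-1}g\in\cG$ carries $x^D\Lambda$ onto $L(W^r)$. Both lattices are spanned by monomials $x^jv$, so comparing leading terms shows that $g(\infty)$ does the same. Thus $B\Lambda=L(W^r)$.
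\end{proof}

\subsection{The main estimate}

\begin{thm}\label{thm:estimate}
There is an $R\geq1$ such that $\tau_{\tilde\phi(z,w)}\,d(y)^{-1}$ stays in a compact subset of $\GL(V_\R)$ on the region
\[|a_j|\leq1,\qquad y_1\geq\dots\geq y_n\geq R,\qquad |w|\leq1/R.\]
\end{thm}

\begin{proof}
Take any sequence with $|a_j|\leq1$, $y_1\geq\dots\geq y_n\to\infty$ and $w\to0$. It suffices to show that the operator in question and its inverse are bounded along a subsequence. Pass to a subsequence with $B_\nu\to B$ as in Proposition \ref{prop:infinity}, and put $F=e^{-N(a)}\tilde\phi(z,w)\in\cM$.

The filtration $F$ is the value at $x=i$ of the Griffiths transverse family
\[e^{-N(a)}\tilde\phi(a+xy,w)=e^{xN(y)}\psi_\nu(x)F_\infty,\qquad \psi_\nu(x)=\psi(\mathbf e(a+xy),w).\]
On the disk $|x-i|\leq\frac12$ the imaginary part of $a_j+xy_j$ is at least $y_j/2$. So $\psi_\nu\to1$ uniformly on this disk, whatever the relative sizes of the $y_j$. Put $\psi_\nu^*(x)=\overline{\psi_\nu(\bar x)}$. By Lemma \ref{lem:transverse} and complex conjugation,
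\[L_i(F)=e^{xN(y)}\psi_\nu L_i(F_\infty),\qquad L_{-i}(\bar F)=e^{xN(y)}\psi_\nu^*L_{-i}(\bar F_\infty).\]
At $\infty$ we have $\Phi_F\in x^{-Y^0}\cG_1$ by the definition of $\Phi_F$. Consequently
\[\Theta_\nu(x)=e^{-xN(y)}\,\Phi_F(x)\,d(y)^{-1}\]
is an $\End(V_\C)$-valued rational function, regular away from $\pm i,\infty$, which solves
\begin{equation}\label{eq:system}
\psi_\nu^{-1}\Theta V_\C\subset L_i(F_\infty),\qquad
(\psi_\nu^*)^{-1}\Theta V_\C\subset L_{-i}(\bar F_\infty),\qquad
B_\nu^{-1}\Theta=1+O(x^{-1}).
\end{equation}

These conditions bound the poles of $\Theta$ independently of $\nu$. They therefore form a finite system of linear equations on a fixed finite-dimensional space, and its coefficients converge. Since $B\Lambda=L(W^n)$, the limit system says that the columns of $\Theta$ are global sections of $\cE(W^n,F_\infty)$ whose values at $\infty$ form the basis of the fiber given by the columns of $B$. But $(W^n,F_\infty)$ is a mixed Hodge structure, so this bundle is trivial by Lemma \ref{lem:trivial}. Hence the limit system has a unique solution $\Theta_\infty$, and $\Theta_\infty(0)$ is invertible. By Cramer's rule $\Theta_\nu\to\Theta_\infty$. Evaluating at $x=0$, we find that $\tau_F\,d(y)^{-1}$ converges in $\GL(V_\R)$.

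It remains to restore the factor $e^{N(a)}$. Let $N(a)_0$ be the component of $N(a)$ of $Y^0$-degree zero, and write $d=d(y)$. By functoriality of $\tau$,
\[\tau_{\tilde\phi(z,w)}\,d^{-1}=e^{N(a)}\cdot\tau_Fd^{-1}\cdot\exp\bigl(-d\,N(a)_0\,d^{-1}\bigr).\]
Setting $y_{n+1}=1$, we have $d=\prod_j(y_j/y_{j+1})^{Y^j-Y^0}$, where all the ratios are at least $1$. The operator $N(a)_0$ commutes with $Y^0$ and preserves every $W^j$, so $d\,N(a)_0\,d^{-1}$ is bounded. Thus the two outer factors and their inverses are bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may replace $S$ by any algebraic variety surjecting onto it, since admissibility is preserved by pull-back and the graph of $\phi$ is the image of the graph of the composite. Taking an \'etale chart and resolving singularities, we may assume that $S$ is smooth and quasi-projective. After a further finite \'etale cover, the monodromy lies in a neat subgroup of $\Gamma$. Choose a smooth projective compactification $\bar S$ with normal crossing boundary. The local monodromies are quasi-unipotent by Borel's theorem \cite[Lemma~4.5]{schmid} applied to the graded pieces, and hence unipotent.

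As $\bar S$ is compact, it is enough to show that each of its points has a neighborhood $U$ such that $\phi$ is definable on $U\cap S$. We are then in the situation of \S\ref{sec:variations}. For large $R$ consider the strip
\[\Pi=\{(z,w)\ :\ |a_j|\leq1,\ y_j\geq R,\ |w|\leq1/R\}.\]
The map $(z,w)\mapsto(\mathbf e(z),w)$ is $\Ranexp$-definable on $\Pi$, and its image is of the form $U\cap S$. So we need only show that the composite of $\tilde\phi|_\Pi$ with $\cM\to\Gamma\backslash\cM$ is definable. The map $\tilde\phi|_\Pi$ is definable by Theorem \ref{thm:local}(1), because $e^{N(z)}$ is polynomial and $\psi$ is restricted analytic. By \S\ref{sec:structure}, it remains to cover $\tilde\phi(\Pi)$ by finitely many sets $\cM(\fS,\Sigma)$.

The $y_j$ can be ordered in finitely many ways, so after renumbering we may restrict to the region of Theorem \ref{thm:estimate}. There $\tau_{\tilde\phi(z,w)}=b\,d(y)$, where $b$ preserves $W$ and stays in a compact subset of $\GL(V_\R)$. The operator $d(y)$ is positive and diagonal in a rational basis of common eigenvectors of $Y^0,\dots,Y^n$. By \eqref{eq:weil} and Proposition \ref{prop:sl2}, the Weil operator and the $\sltwo$-splitting at $\tilde\phi(z,w)$ are
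\[C=(\Gr^Wb)\,d(y),\qquad\hat Y=b\,Y^0\,b^{-1}.\]
By Lemma \ref{lem:siegel}, the first formula shows that the graded Hodge structures lie in finitely many Siegel sets. The second shows that $\hat Y$ is bounded. This proves the theorem.\qed

\end{document}
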